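\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gxp}{G \rtimes_\theta P}
\newcommand{\gpt}{G,P,\theta}
\newcommand{\pfin}{P^{(\mathrm{fin})}}
\newcommand{\QP}{\CQ_\theta(P)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
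\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\begin{document}
\title[Boundary quotients for algebraic dynamical systems]{Nuclearity and simplicity of the boundary quotient for arbitrary algebraic dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the boundary quotient of an arbitrary algebraic dynamical system $(\gpt)$ to be nuclear, and to be a Kirchberg algebra. They are phrased in terms of $G$, the action, and a quotient of $C^*(P)$. Neither right cancellation nor any hypothesis on the tight groupoid is needed. If $P$ embeds into an exact group, then simplicity of the boundary quotient forces nuclearity. We show by an example that this fails in general.
\end{abstract}

\maketitle

\section*{Introduction}
\noindent Throughout, groups and monoids are countable, and monoids are left cancellative. An algebraic dynamical system $(\gpt)$ in the sense of \cite{BLS} gives rise to a right LCM monoid $S=\gxp$, and hence to the boundary quotient $\CQ(S)$ of \cite{BRRW}. By work of Starling \cite{Star}, this is the full $C^*$-algebra of an \'etale groupoid $\CG$. We write $\CQ_r(S)$ for the reduced algebra of $\CG$. Brownlowe and Stammeier studied simplicity of $\CQ(S)$ in \cite{BS} under the standing assumption
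\begin{equation}\label{SA}
\theta_p\in\Aut(G)\text{ only if $p$ belongs to the group of units } P^*.\tag{SA}
\end{equation}
For right cancellative $P$, they proved that $\CQ(S)$ is simple precisely when $\CQ(S)=\CQ_r(S)$ and a freeness condition holds, see \cite[Theorem 4.9]{BS}. For Hausdorff and amenable $\CG$, they obtained sufficient conditions for $\CQ(S)$ to be a Kirchberg algebra, see \cite[Theorem 4.17]{BS}. These results do not say for which systems the hypotheses on $\CG$ are met, or what happens without them.

We treat all algebraic dynamical systems, with or without \eqref{SA}. The central object is the quotient $\QP$ of $C^*(P)$ in which the boundary relation is imposed only for foundation sets consisting of elements $p$ with $[G:\theta_p(G)]<\infty$. In Theorem~\ref{thm:nuclear} we show that
\[\CQ(S)\text{ is nuclear}\quad\Longleftrightarrow\quad G\text{ is amenable and }\QP\text{ is nuclear}.\]
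Our main result, Theorem~\ref{thm:main}, characterises when $\CQ(S)$ is simple and when it is a Kirchberg algebra. This takes two further conditions. One is a faithfulness condition on the action. The other concerns the subalgebra of $\QP$ spanned by those $v_pv_q^*$ for which $\theta_p\theta_q^{-1}$ fixes a subgroup of finite index pointwise.

The criterion is often explicit. Suppose that \eqref{SA} holds, that $P$ is not a group, and that $P$ is right cancellative \emph{or} has no nontrivial units. Then $\CQ(S)$ is a Kirchberg algebra if and only if $G$ is amenable, $\QP$ is nuclear, and $S^*$ acts effectively on the principal right ideals of $S$, see Corollary~\ref{cor:explicit}. This covers systems for which $\CG$ is not Hausdorff.

It is natural to hope that $\CQ(S)$ is nuclear as soon as it is simple. We prove this when $P$ embeds into an exact group, and for two classes of directed monoids, see Theorem~\ref{thm:weak containment}. For these, the condition $\CQ(S)=\CQ_r(S)$ disappears from the simplicity criterion. In general the hope is unfounded: Theorem~\ref{thm:nonexact} provides a faithful action of a directed monoid on an abelian group for which $\CQ(S)$ is purely infinite and simple, but not exact.

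The closest work since \cite{BS} is that of Bruce and Li \cite{BL}. They consider faithful actions of arbitrary monoids by injective endomorphisms, and characterise simplicity and pure infiniteness of the concrete $C^*$-algebra on $\ell^2(G)$ under amenability assumptions. For faithful actions of cancellative directed monoids our results overlap with theirs, and we claim no priority there. If $P$ is not directed, then $\CQ(S)$ has no canonical representation on $\ell^2(G)$, see \cite[Proposition 4.3]{BS}. For non-Hausdorff groupoids the singular ideal obstructs simplicity. Its vanishing is studied in \cite{BGHL}, and Hume \cite{Hum} has characterised it through the topology of the groupoid when the isotropy groups are amenable. We do not use these vanishing criteria. Instead, we move the problem from $S$ to $P$ with a lemma of B.~H.~Neumann, which was applied to foundation sets in \cite{BS}. No amenability of isotropy groups is needed for this, and Theorem~\ref{thm:nonexact} depends on that.

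Two points are not settled here. We obtain the UCT only for Hausdorff $\CG$, and we do not decide whether simplicity implies nuclearity for right cancellative $P$ outside the scope of Theorem~\ref{thm:weak containment}.

Section~\ref{sec:background} fixes notation and collects known results. In Section~\ref{sec:finite index} we introduce $\QP$ and relate it to $\CQ(S)$. Nuclearity is the subject of Section~\ref{sec:nuclear}. Section~\ref{sec:simple} contains the main theorem, followed by special cases and examples.

\section{Background}\label{sec:background}

\subsection{Boundary quotients and their groupoids}\label{subsec:groupoids}~\\
\noindent The material in this subsection is standard, see \cite{Pat,Exe1,Star}. Let $T$ be a right LCM monoid, and write $s\perp t$ if $sT\cap tT=\emptyset$. We call $T$ \emph{directed} if it has no orthogonal pairs. The algebra $C^*(T)$ is universal for isometries $v_s$ with $v_sv_t=v_{st}$ whose range projections $e_s$ satisfy $e_se_t=e_r$ if $sT\cap tT=rT$, and $e_se_t=0$ if $s\perp t$.

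We call the elements $v_sv_t^*$ \emph{monomials}. Together with $0$ they form an inverse semigroup, in which $v_sv_t^*$ may be identified with the partial bijection $tr\mapsto sr$ of $T$. The fixed point set $\Fix(y)$ of a monomial $y$ is a right ideal, possibly empty. We use the same symbols for the images of monomials in quotients of $C^*(T)$.

A \emph{filter} is a nonempty set $\xi\subset T$ that is closed under left divisors and contains a common right multiple of any two of its elements. The filters form a compact space $\widehat T\subset\{0,1\}^T$. This is the spectrum of $C^*(\{e_s\})$, with $e_s$ corresponding to $Z(s)=\{\xi\mid s\in\xi\}$. Let $s\xi$ be the filter generated by $\{sr\mid r\in\xi\}$, and let $t^{-1}\xi=\{r\mid tr\in\xi\}$ for $t\in\xi$. Then $v_sv_t^*$ acts as a homeomorphism $Z(t)\to Z(s)$. In the associated groupoid, two germs $[y,\xi]$ and $[y',\xi]$ are equal if $y(r)=y'(r)$ for some $r\in\xi$. For closed invariant $Y\subset\widehat T$, the full $C^*$-algebra of the reduction to $Y$ is the quotient of $C^*(T)$ by the ideal generated by $C_0(\widehat T\setminus Y)$.

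The regular representation $\lambda_\xi$ acts on the $\ell^2$-space of the arrows with source $\xi$. The unit $\xi$ defines a vector state $\tau_\xi$, given on monomials by
\[\tau_\xi(y)=1\ \text{ if }\Fix(y)\cap\xi\neq\emptyset,\qquad \tau_\xi(y)=0\ \text{ otherwise}.\]
The states $\tau_\xi$, $\xi\in Y$, are jointly faithful on the reduced algebra.

A finite set $F\subset T$ is a \emph{foundation set} if no element of $T$ is orthogonal to all of $F$. For finite $F$ and $q\in T$, let $q\backslash F$ contain one element $a$ with $qaT=qT\cap fT$ for each $f\in F$ with $f\not\perp q$. Then $q\backslash F$ is a foundation set if and only if no element of $qT$ is orthogonal to all of $F$, and
\[v_q^*\prod_{f\in F}(1-e_f)\,v_q=\prod_{a\in q\backslash F}(1-e_a).\]
Let $\FF$ be a family of foundation sets that is stable under all maps $F\mapsto q\backslash F$. By this formula, imposing $\prod_{f\in F}(1-e_f)=0$ for all $F\in\FF$ amounts to reducing to the closed invariant set
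\begin{equation}\label{eq:Y}
Y=\{\xi\in\widehat T\mid sF\cap\xi\neq\emptyset\text{ for all }s\in\xi,\ F\in\FF\}.
\end{equation}
Taking all foundation sets yields the boundary quotient $\CQ(T)$.

An ultrafilter contains every element that is orthogonal to none of its members. The ultrafilters form an invariant subset of \eqref{eq:Y}, so $\CQ(T)$ has a representation $\kappa_T$ on their $\ell^2$-space with $\kappa_T(v_s)\delta_\xi=\delta_{s\xi}$. Let us write
\[s\approx t\quad\text{if}\quad sr\not\perp tr\text{ for all }r\in T.\]
If $s\approx t$ and $\xi$ is an ultrafilter, then no member of $s\xi$ is orthogonal to a member of $t\xi$, so $s\xi=t\xi$. Thus
\begin{equation}\label{eq:kappa}
s\approx t\quad\Longrightarrow\quad\kappa_T(v_s)=\kappa_T(v_t).
\end{equation}

Our groupoids need not be Hausdorff. The following result is contained in \cite[Section 6]{BGHL}, see also \cite{BM,Ren}. As usual, $\CH^\omega$ denotes the set of arrows with range $\omega$.

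\begin{theorem}\label{thm:amenable}
Let $\CH$ be a second countable \'etale groupoid with compact Hausdorff unit space. If $C^*(\CH)$ is nuclear, then $\CH$ is amenable and $C^*(\CH)=C^*_r(\CH)$. In particular, there are Borel functions $m_n\colon\CH\to[0,1]$ which sum to $1$ on each $\CH^\omega$ and satisfy
\[\sum_{h\in\CH^{s(\gamma)}}|m_n(\gamma h)-m_n(h)|\to0\quad\text{for all }\gamma\in\CH.\]
\end{theorem}

\subsection{Algebraic dynamical systems}~\\
\noindent For the rest of the paper, $(\gpt)$ is an algebraic dynamical system. That is, a right LCM monoid $P$ acts on a group $G$ by injective endomorphisms $\theta_p$, and $\theta_p(G)\cap\theta_q(G)=\theta_r(G)$ whenever $pP\cap qP=rP$. We assume \eqref{SA} only where we say so.

The monoid $S=\gxp$ has multiplication $(g,p)(h,q)=(g\theta_p(h),pq)$. It is right LCM, and $(g,p)S=g\theta_p(G)\times pP$. Hence $S$ is directed if and only if $P$ is directed and all $\theta_p$ are surjective. Let $X\subset\widehat S$ be the set \eqref{eq:Y} for the family of all foundation sets, and let $\CG$ be the groupoid over $X$. Then $\CQ(S)=C^*(\CG)$, and we put $\CQ_r(S)=C_r^*(\CG)$. By $\CQ(S)=\CQ_r(S)$ we mean that the canonical surjection is injective. We abbreviate $u_g=v_{(g,1)}$.

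As a partial bijection of $G\times P$, a monomial $y=v_{(g,p)}v_{(h,q)}^*$ is a product $y_G\times y_P$, where
\[y_G\colon h\theta_q(k)\mapsto g\theta_p(k)\qquad\text{and}\qquad y_P=v_pv_q^*.\]
Both factors are multiplicative on nonzero products. If $y_P=1$, then $y=u_g$ for some $g\in G$. Put
\[L(p,q)=\{k\in G\mid\theta_p(k)=\theta_q(k)\}.\]
Then $\Fix(y_G)$ is empty or a left coset of the subgroup $\theta_p(L(p,q))=\theta_q(L(p,q))$.

We shall use Neumann's lemma \cite[Lemma 4.1]{Neu} in the following form.

\begin{lemma}\label{lem:Neumann}
A coset of a subgroup of finite index in $G$ cannot be covered by finitely many cosets of subgroups of infinite index.
\end{lemma}

\section{Foundation sets of finite index}\label{sec:finite index}
\noindent Let $\pfin$ be the set of $p\in P$ with $[G:\theta_p(G)]<\infty$. This submonoid is closed under divisors and under right LCMs. If $f\in\pfin$ and $qaP=qP\cap fP$, then $\theta_q(\theta_a(G))=\theta_q(G)\cap\theta_f(G)$ has finite index in $\theta_q(G)$, so $a\in\pfin$. Hence $F\subset\pfin$ implies $q\backslash F\subset\pfin$ for every $q\in P$.

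\begin{definition}
$\QP$ is the quotient of $C^*(P)$ by the relations $\prod_{f\in F}(1-e_f)=0$ for all foundation sets $F$ for $P$ with $F\subset\pfin$. We denote the corresponding set \eqref{eq:Y} by $\Omega\subset\widehat P$ and the groupoid over it by $\CH$, so that $\QP=C^*(\CH)$.
\end{definition}

\noindent For example, $\QP=\CQ(P)$ if $\pfin=P$, and $\QP=C^*(P)$ if $\pfin=P^*$.

The image $\pi(\xi)$ of $\xi\in\widehat S$ under the projection $S\to P$ is a filter, and $\pi((g,p)\xi)=p\,\pi(\xi)$. The set $\pi^{-1}(Z(p))$ is the disjoint union of the sets $Z((g,p))$, where $g$ runs through a transversal for $G/\theta_p(G)$. So $\pi$ is a Borel map, though it need not be continuous.

\begin{lemma}\label{lem:Omega}
Let $\omega\in\Omega$ and $\xi\in\widehat S$.
\begin{enumerate}[\upshape(i)]
\item For $q\in\omega$ and finite $F\subset\pfin\setminus\omega$, some $r\in qP$ is orthogonal to all of $F$.
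\item $\omega\cap\pfin$ belongs to $\Omega$.
\item $\xi\in X$ if and only if $\pi(\xi)\in\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (i) fails, then $q\backslash F$ is a foundation set inside $\pfin$. So $qa\in\omega$ for some $a\in q\backslash F$, and $\omega$ meets $F$, a contradiction. Part (ii) is immediate from \eqref{eq:Y}.

For (iii), let $\xi\in X$, $(g,p)\in\xi$, and let $F\subset\pfin$ be a foundation set for $P$. The pairs $(h,f)$ with $f\in F$ and $h$ in a transversal for $G/\theta_f(G)$ form a foundation set for $S$. So $\xi$ contains some $(g,p)(h,f)$, and $pf\in\pi(\xi)$. Thus $\pi(\xi)\in\Omega$.

Conversely, let $\omega=\pi(\xi)\in\Omega$. For $s=(g,p)\in\xi$ we have $\pi(s^{-1}\xi)=p^{-1}\omega\in\Omega$. It therefore suffices to show that $\xi$ meets every foundation set $F$ for $S$. Let $F'$ be the image of $F$ in $P$. Choose $(g,q)\in\xi$ such that $q\in\pfin$ is a common right multiple of $F'\cap\pfin\cap\omega$. By (i), some $r\in qP$ is orthogonal to all of $(F'\cap\pfin)\setminus\omega$. Passing to a right multiple, we may assume that $r\in fP$ or $r\perp f$ for each $f\in F'$. By Lemma~\ref{lem:Neumann}, some $k\in g\theta_q(G)$ avoids $h\theta_f(G)$ for all $(h,f)\in F$ with $f\notin\pfin$.

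Now take $(h,f)\in F$ with $(h,f)\not\perp(k,r)$. Then $r\in fP$, and therefore $k\in h\theta_f(G)$. The choice of $k$ gives $f\in\pfin$, and the choice of $r$ then gives $f\in\omega$. Hence $q\in fP$ and $g\theta_q(G)=k\theta_q(G)\subset h\theta_f(G)$. So $(h,f)$ is a left divisor of $(g,q)$ and belongs to $\xi$.
\end{proof}

\noindent Define operators on $\ell^2(G)$ by $U_g\delta_k=\delta_{gk}$ and $V_p\delta_k=\delta_{\theta_p(k)}$. Unadorned tensor products are minimal.

\begin{proposition}\label{prop:rho}
There are $*$-homomorphisms
\[\iota\colon C^*(P)\to\CQ(S)\quad\text{and}\quad\rho\colon\CQ(S)\to\CL(\ell^2(G))\otimes\QP\]
with $\iota(v_p)=v_{(1,p)}$ and $\rho(v_{(g,p)})=U_gV_p\otimes v_p$. There is a unital completely positive map $\Phi\colon\CQ(S)\to\QP$ given on monomials by
\[\Phi(y)=y_P\ \text{ if }1\in\Fix(y_G),\qquad\Phi(y)=0\ \text{ otherwise}.\]
The composition $\Phi\circ\iota$ is the quotient map.
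\end{proposition}
\begin{proof}
The formula $(g,p)S=g\theta_p(G)\times pP$ shows that $\iota$ exists and that $\rho$ is defined on $C^*(S)$. Let $F$ be a foundation set for $S$. The image of $\prod_{s\in F}(1-e_s)$ lies in $\ell^\infty(G)\otimes C(\Omega)$. It vanishes at $(k,\omega)\in G\times\Omega$ precisely if $F$ meets the filter $\{(h,f)\mid f\in\omega,\ k\in h\theta_f(G)\}$. This filter projects onto $\omega$, so it lies in $X$ by Lemma~\ref{lem:Omega}~(iii). Hence $\rho$ descends to $\CQ(S)$. We obtain $\Phi$ by slicing $\rho$ with the vector state of $\delta_1$.
\end{proof}

\begin{remark}
Every representation of $\QP$ on a Hilbert space $K$ thus gives one of $\CQ(S)$ on $\ell^2(G)\otimes K$. This supplies state spaces of the kind asked for in \cite[Remark 4.4]{BS}. For directed $P$, the character $v_p\mapsto1$ gives back $\ell^2(G)$.
\end{remark}

\section{Nuclearity of the boundary quotient}\label{sec:nuclear}
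\noindent In this section we analyse the two hypotheses on $\CG$ that occur in \cite{BS}, namely amenability and $\CQ(S)=\CQ_r(S)$.

\begin{lemma}\label{lem:G amenable}
If $\CQ(S)=\CQ_r(S)$, then $G$ is amenable.
\end{lemma}
\begin{proof}
For $g\neq1$, the monomial $u_g$ has no fixed point. So $G$ acts freely on the arrows of $\CG$, and each $\lambda_\xi$ restricts to a multiple of the regular representation of $G$. It thus suffices to find a representation of $\CQ(S)$ with a nonzero $G$-invariant vector.

By Lemma~\ref{lem:Omega}~(ii), there is $\omega\in\Omega$ with $\omega\subset\pfin$. The inverse limit of the finite $G$-sets $G/\theta_p(G)$, $p\in\omega$, carries an invariant probability measure. By Lemma~\ref{lem:Omega}~(iii), the continuous equivariant map $(c_p)_p\mapsto\{(g,p)\mid p\in\omega,\ g\in c_p\}$ takes values in $X$. So $X$ carries a $G$-invariant probability measure $\mu$.

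Let $\nu$ be a sum, with strictly positive summable weights, of the push-forwards of $\mu$ under all monomials. Then $\mu\ll\nu$, and monomials preserve $\nu$-null sets. Hence $S$ has a Koopman representation by isometries on $L^2(X,\nu)$. In it, $e_s$ is multiplication by $1_{Z(s)}$, so it is a representation of $\CQ(S)$. The vector $(d\mu/d\nu)^{1/2}$ is $G$-invariant.
\end{proof}

\noindent One may think of $\CG$ as an extension of $\CH$ by $G\ltimes X$, and the next result is in the spirit of the permanence theorems in \cite{ADR,Tak}. Since $\pi$ is only Borel and the groupoids may be non-Hausdorff, we carry out the usual averaging argument directly.

\begin{theorem}\label{thm:nuclear}
Let $(\gpt)$ be an algebraic dynamical system. Then $\CQ(S)$ is nuclear if and only if $G$ is amenable and $\QP$ is nuclear.
\end{theorem}
\begin{proof}
Suppose that $\CQ(S)$ is nuclear. Then $G$ is amenable by Theorem~\ref{thm:amenable} and Lemma~\ref{lem:G amenable}. On $A=\iota(C^*(P))$, the map $\Phi$ is a $*$-homomorphism onto $\QP$. Let $I$ be its kernel. The algebra $A$ is exact, hence locally reflexive, so $(A\otimes D)/(I\otimes D)=(A/I)\otimes D$ for every $C^*$-algebra $D$, see \cite[Chapter 9]{BO}. The map
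\[A\otimes D\subset\CQ(S)\otimes D=\CQ(S)\otimes_{\max}D\xrightarrow{\ \Phi\otimes\id\ }\QP\otimes_{\max}D\]
is a $*$-homomorphism which vanishes on $I\otimes D$. So the minimal and maximal norms agree on $\QP\odot D$, and $\QP$ is nuclear.

For the converse, represent $\CQ(S)$ unitally on a Hilbert space, and let $M$ be its commutant. By the theorem of Connes and Choi--Effros it suffices to show that $M$ is injective, see \cite[Chapter 9]{BO}. Let $M_0\supset M$ be the commutant of $C(X)\cup\{u_g\mid g\in G\}$. It is injective because $C(X)\rtimes G$ is nuclear. We construct a conditional expectation $M_0\to M$.

A bounded Borel function $f$ on $\Omega$ acts through the $G$-invariant function $f\circ\pi$ and the spectral measure of $C(X)$. In this way $f$ becomes a central element of $M_0$. Let $E_p$ be the projection given by $1_{Z(p)}$. For $x\in M_0$ put
\[\alpha_p(x)=\sum_{g}v_{(g,p)}\,x\,v_{(g,p)}^*,\qquad\beta_p(x)=v_{(1,p)}^*\,x\,v_{(1,p)},\]
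where the strongly convergent sum runs over a transversal for $G/\theta_p(G)$. As $x$ commutes with $G$, the sum is independent of the transversal, and both operators commute with $G$. They commute with $C(X)$ because $v_te_s=e_{ts}v_t$ and $e_sv_t=v_t(v_t^*e_sv_t)$. So $\alpha_p$ and $\beta_p$ are normal $*$-endomorphisms of $M_0$, and they satisfy
\[\alpha_p\alpha_q=\alpha_{pq},\quad\beta_q\beta_p=\beta_{pq},\quad\beta_p\alpha_p=\id,\quad\alpha_p\beta_p(x)=E_px.\]
Moreover, $\alpha_p(f)$ is the function $\omega\mapsto f(p^{-1}\omega)$ on $Z(p)$, extended by zero. Since $xv_{(1,p)}=v_{(1,p)}\beta_p(x)$, we have
\[M=\{x\in M_0\mid\beta_p(x)=x\text{ for all }p\in P\}.\]

The relations above give
\begin{equation}\label{eq:germ}
\alpha_{pr}\beta_{qr}(x)=E_{pr}\,\alpha_p\beta_q(x).
\end{equation}
Partition $\CH$ into countably many Borel sets $C_j$, each consisting of germs of a single monomial $v_{p_j}v_{q_j}^*$. Let $m$ be a Borel function on $\CH$ such that $\|m\|_\omega=\sum_{h\in\CH^\omega}|m(h)|$ is bounded in $\omega$. Let $m^{(j)}(\omega)$ be the value of $m$ at the arrow in $C_j\cap\CH^\omega$, and $0$ if there is no such arrow. Define
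\[\Psi_m(x)=\sum_j m^{(j)}\,\alpha_{p_j}\beta_{q_j}(x).\]
The $m^{(j)}$ are central, so the sum converges weakly and
\begin{equation}\label{eq:estimate}
|\langle\Psi_m(x)\zeta,\zeta\rangle|\leq\|x\|\int_\Omega\|m\|_\omega\,d\mu_\zeta(\omega),
\end{equation}
where $\mu_\zeta$ is the spectral measure of the vector $\zeta$. If $v_pv_q^*$ and $v_{p'}v_{q'}^*$ define the same arrow with range $\omega$, then $pr=p'r'\in\omega$ and $qr=q'r'$ for some $r,r'\in P$. By \eqref{eq:germ} and countability of $P$, the map $\Psi_m$ therefore does not depend on the partition or on the choice of monomials.

The sets $v_pC_j$ partition the arrows with range in $Z(p)$. It follows that $\alpha_p(\Psi_m(x))=\Psi_{p\cdot m}(x)$, where $p\cdot m$ is the left translate of $m$ by the germs of $v_p$, extended by zero.

Now let $m_n$ be the functions from Theorem~\ref{thm:amenable}. The maps $\Psi_{m_n}$ are unital and completely positive, and they fix $M$ pointwise. By \eqref{eq:estimate} and dominated convergence,
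\[\alpha_p(\Psi_{m_n}(x))-E_p\Psi_{m_n}(x)\to0\quad\text{weakly}.\]
A point-ultraweak cluster point $\Psi$ of $(\Psi_{m_n})$ thus satisfies $\alpha_p(\Psi(x))=E_p\Psi(x)$. Applying $\beta_p$ gives $\Psi(x)=\beta_p(\Psi(x))$. So $\Psi$ is a conditional expectation onto $M$.
\end{proof}

\noindent The next proof uses a theorem of Buss, Ferraro and Sehnem \cite{BFS}: if the full and reduced crossed products of a partial action of an exact group on a commutative $C^*$-algebra coincide, then they are nuclear. By the \emph{universal group} of $P$ we mean the group with the same presentation as $P$.

\begin{theorem}\label{thm:weak containment}
Suppose that
\begin{enumerate}[\upshape(a)]
\item $P$ embeds into an exact group, or
\item $P$ is directed and right cancellative, or
\item $P$ is directed and $P=\pfin$.
\end{enumerate}
Then $\CQ(S)=\CQ_r(S)$ holds if and only if $\CQ(S)$ is nuclear. In particular, $\CQ(S)$ is nuclear if it is simple. In cases \textup{(b)} and \textup{(c)}, $\CQ(S)$ is nuclear if and only if $G$ and the universal group of $P$ are amenable.
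\end{theorem}
\begin{proof}
Nuclearity implies $\CQ(S)=\CQ_r(S)$ by Theorem~\ref{thm:amenable}. Assume $\CQ(S)=\CQ_r(S)$. By Lemma~\ref{lem:G amenable} and Theorem~\ref{thm:nuclear}, we have to show that $\QP$ is nuclear. Let $H$ be the exact group in case (a), and the universal group otherwise. Sending the germs of $v_{(g,p)}v_{(h,q)}^*$ to $pq^{-1}$ defines a homomorphism $d\colon\CG\to H$.

In case (a), there is a partial action of $H$ on $\widehat P$ with $C^*(P)=C(\widehat P)\rtimes H$ and $\QP=C(\Omega)\rtimes H$, where $v_pv_q^*$ has degree $pq^{-1}$, see \cite{Li}. The isometry $\delta_\gamma\mapsto\delta_\gamma\otimes\delta_{d(\gamma)}$ embeds $\lambda_\xi\circ\iota$ into $(\lambda_\xi\circ\iota)\otimes\lambda_H$. The latter factors through $C(\widehat P)\rtimes_rH$ by Fell's absorption principle \cite[Chapter 18]{Exe2}. As the $\lambda_\xi$ are jointly faithful on $\CQ(S)$, the map $\iota$ factors through $C(\widehat P)\rtimes_rH$ as well. Hence so does the quotient map $\Phi\circ\iota$, and it annihilates $C_0(\widehat P\setminus\Omega)$. Since $H$ is exact, the quotient of $C(\widehat P)\rtimes_rH$ by the ideal generated by $C_0(\widehat P\setminus\Omega)$ is $C(\Omega)\rtimes_rH$, see \cite[Chapter 22]{Exe2}. Therefore $C(\Omega)\rtimes_rH=C(\Omega)\rtimes H$, and this algebra is nuclear by \cite{BFS}.

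Now let $P$ be directed. Composing $\Phi$ with the character $v_p\mapsto1$ gives a state on $\CQ_r(S)$ with value $1$ at each isometry $v_{(1,p)}$. Extend it to a state $\varphi$ on $\CL(\ell^2(\CG))$, where $\ell^2(\CG)$ carries $\bigoplus_\xi\lambda_\xi$. The GNS vector of $\varphi$ is fixed by every $v_{(1,p)}$. For $f\in\ell^\infty(H)$ we get
\[\varphi(f\circ d)=\varphi\bigl(v_{(1,p)}^*(f\circ d)v_{(1,p)}\bigr)=\varphi\bigl(f(p\,\cdot)\circ d\bigr).\]
So $H$ has an invariant mean. Conversely, amenability of $H$ makes $\QP$ nuclear. Indeed, in case (b) the monoid $P$ embeds into $H$ by Ore's theorem, and $\QP=C(\Omega)\rtimes H$. In case (c), every singleton is a foundation set inside $\pfin$, so $\QP=C^*(H)$. This proves the remaining claims.
\end{proof}

\section{Simplicity and pure infiniteness of $\CQ(\gxp)$}\label{sec:simple}

\subsection{The general criterion}~\\
\noindent We begin by isolating the part of $\QP$ that matters for simplicity.

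\begin{definition}
We write $p\sim q$ if $p,q\in\pfin$ and $L(p,q)$ has finite index in $G$. In this case the monomial $v_pv_q^*$ is called \emph{virtually trivial}. The linear span of these monomials in $\QP$ is denoted by $B_0$, and its closure by $B$.
\end{definition}

\noindent Equivalently, $p\sim q$ means that the fixed subgroup $\theta_q(L(p,q))$ of the partial map $\theta_p\theta_q^{-1}$ has finite index in $G$. This property passes to adjoints and nonzero products, so $B$ is a unital $C^*$-subalgebra. Our two conditions are:
\begin{gather}
\text{If }(g,p)\approx(h,q)\text{ in }S,\text{ then }g=h\text{ and }\theta_p=\theta_q.\tag{E}\label{E}\\
\text{Every proper closed ideal of }\QP\text{ has zero intersection with }B.\tag{I}\label{I}
\end{gather}

\begin{theorem}\label{thm:main}
Let $(\gpt)$ be an algebraic dynamical system and $S=\gxp$.
\begin{enumerate}[\upshape(1)]
\item $\CQ(S)$ is simple if and only if $\CQ(S)=\CQ_r(S)$ and both \eqref{E} and \eqref{I} hold. It is then purely infinite, unless $S$ is directed.
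\item $\CQ(S)$ is a Kirchberg algebra if and only if $S$ is not directed, $G$ is amenable, $\QP$ is nuclear, and both \eqref{E} and \eqref{I} hold.
\end{enumerate}
\end{theorem}

\noindent For trivial $G$, condition \eqref{I} says that $\CQ(P)$ is simple. So in full generality the theorem is a reduction to $P$. We make it explicit in Subsection~\ref{subsec:special}. The proof occupies the rest of this subsection, and we start with necessity.

\begin{proposition}\label{prop:necessary}
If $\CQ(S)$ is simple, then \eqref{E} and \eqref{I} hold.
\end{proposition}
\begin{proof}
Let $(g,p)\approx(h,q)$. Since $\kappa_S$ is faithful, \eqref{eq:kappa} gives $v_{(g,p)}=v_{(h,q)}$ in $\CQ(S)$. Applying $\rho$ yields $U_gV_p\otimes v_p=U_hV_q\otimes v_q$. Hence $g\theta_p(k)=h\theta_q(k)$ for all $k\in G$, which proves \eqref{E}.

By Lemma~\ref{lem:G amenable}, $G$ is amenable. Choose a right F\o lner sequence $(F_n)$ and put $a_n=|F_n|^{-1}\sum_{g\in F_n}u_g$. Then $\rho(a_n)=A_n\otimes1$, where $\|A_n\|=1$ and $\|A_nU_g-A_n\|\to0$ for all $g\in G$.

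Let $z=v_pv_q^*$ with $p\sim q$, and put $L=\theta_p(L(p,q))=\theta_q(L(p,q))$. Computing $[G:L]$ in two ways shows $[G:\theta_p(G)]=[G:\theta_q(G)]$. So we can choose transversals $(g_j)$ for $G/\theta_p(G)$ and $(h_j)$ for $G/\theta_q(G)$ over the same finite index set. Let
\[\tilde z=\sum_jv_{(g_j,p)}v_{(h_j,q)}^*.\]
Then $\rho(\tilde z)=W\otimes z$, where $W$ is the unitary given by the permutation $w\colon h_j\theta_q(k)\mapsto g_j\theta_p(k)$ of $G$. This permutation commutes with right translation by $L$. Hence $W=\sum_cU_{w(c)c^{-1}}1_{cL}$, where $c$ runs through a finite transversal for $G/L$. It follows that $\|A_nW-A_n\|\to0$.

By taking linear combinations, we find for each $b\in B_0$ an element $\tilde b\in\CQ(S)$ with $\|\rho(a_n\tilde b)-A_n\otimes b\|\to0$. Let $\sigma$ be any nonzero representation of $\QP$. As $\CQ(S)$ is simple, $(\id\otimes\sigma)\circ\rho$ is isometric. Therefore
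\[\|\sigma(b)\|=\lim_n\|(\id\otimes\sigma)(\rho(a_n\tilde b))\|=\lim_n\|a_n\tilde b\|.\]
The right-hand side does not depend on $\sigma$, so it equals $\|b\|$. Thus every $\sigma$ is isometric on $B$, which is \eqref{I}.
\end{proof}

\noindent For sufficiency we work with two auxiliary conditions. Say that $r\in P$ \emph{decides} a monomial $z$ of $P$ if $r\in\Fix(z)$ or $rP\cap\Fix(z)=\emptyset$. This property passes to right multiples of $r$, and every element has a right multiple that decides $z$. An ultrafilter of $P$ is \emph{generic} if each monomial is decided by one of its members. There are only countably many monomials, so every element of $P$ lies in a generic ultrafilter. Consider:
\begin{gather}
\text{If }s\approx t\text{ in }S,\text{ then }sr=tr\text{ for some }r\in S.\tag{TF}\label{TF}\\
|\tau_\omega(b)|\leq\sup\{\|\lambda_{\omega'}(b)\|\mid\omega'\text{ generic}\}\quad\text{for all }b\in B_0,\ \omega\in\Omega.\tag{V}\label{V}
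\end{gather}

\begin{lemma}\label{lem:EI}
Conditions \eqref{E} and \eqref{I} together imply \eqref{TF} and \eqref{V}.
\end{lemma}
\begin{proof}
By \eqref{I}, each $\lambda_{\omega'}$ is isometric on $B$, which gives \eqref{V}.

Let $(g,p)\approx(h,q)$. Then $p\approx q$ in $P$, and \eqref{E} gives $g=h$ and $\theta_p=\theta_q$. Let $pa=qb$ be a right LCM of $p$ and $q$. Then $\theta_a=\theta_b$, and this map is surjective because $\theta_p(\theta_a(G))=\theta_p(G)\cap\theta_q(G)=\theta_p(G)$. Hence $z=v_q^*v_p=v_bv_a^*$ lies in $B_0$. By \eqref{eq:kappa} we have $\kappa_P(z)=1$, so \eqref{I} forces $z=1$ in $\QP$. Applying any $\tau_\omega$ shows that $z$ has a fixed point $r$. Then $pr=qr$, and so $(g,p)(1,r)=(h,q)(1,r)$.
\end{proof}

\noindent The next lemma explains why only $B$ is relevant.

\begin{lemma}\label{lem:reduction}
Let $x\in\CQ(S)$ be a finite linear combination of monomials, and let $\xi\in X$. There are $s\in S$ and $\omega\in\Omega$ such that $b=\Phi(v_s^*xv_s)$ lies in $B_0$ and $\tau_\omega(b)=\tau_\xi(x)$.
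\end{lemma}
\begin{proof}
Fix an expression of $x$ as a linear combination, and call the monomials in it the terms of $x$. Choose $t=(g,r)\in\xi$ such that $r\in\Fix(y_P)$ for each term $y$ for which $\Fix(y_P)$ meets $\pi(\xi)$. Replace $x$ by $v_t^*xv_t$ and $\xi$ by $t^{-1}\xi$. This does not change $\tau_\xi(x)$. With $\omega=\pi(\xi)\in\Omega$, every term $y$ with $\tau_\omega(y_P)=1$ now satisfies $y_P=1$, so it has the form $u_h$. In particular, $\tau_\xi(y)=1$ holds only for the term $y=1$.

If $y_P$ is not virtually trivial, then $\Fix(y_G)$ is empty or a coset of a subgroup of infinite index. By Lemma~\ref{lem:Neumann}, some $k\in G$ lies outside $\Fix(y_G)$ for all such terms. Now $\Phi(u_k^*yu_k)$ equals $y_P$ if $k\in\Fix(y_G)$, and vanishes otherwise. So $b=\Phi(u_k^*xu_k)\in B_0$. A term $y$ contributes to $\tau_\omega(b)$ if and only if $y=u_h$ with $hk=k$, that is, $y=1$. Hence $\tau_\omega(b)=\tau_\xi(x)$, and $s=t(k,1)$ has the required properties.
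\end{proof}

\begin{lemma}\label{lem:compression}
Assume \eqref{TF}. Let $x\in\CQ(S)$ be a finite linear combination of monomials, let $\omega$ be generic, and let $\eta,\eta'$ be finitely supported unit vectors in the space of $\lambda_\omega$. Then there are isometries $w,w'\in\CQ(S)$ with
\[w'^*xw=\langle\lambda_\omega(\Phi(x))\eta,\eta'\rangle\,1.\]
\end{lemma}
\begin{proof}
First let $y=v_sv_{s'}^*$ be a monomial of $S$ without fixed points. By \eqref{TF} there is $r\in S$ with $sr\perp s'r$, and $t=s'r$ satisfies $v_t^*yv_t=0$. Compression by any $v_t$ creates no fixed points. By iteration, finitely many monomials without fixed points are therefore compressed to zero by a single $v_t$.

Let $\gamma_i=[z_i,\omega]$, $1\leq i\leq n$, be the distinct arrows in the supports of $\eta$ and $\eta'$. Below, $y$ runs through $1$ and the terms of $x$. Choose $r\in\omega$ in the domain of every $z_i$ such that $r$ decides all nonzero products $z_j^*y_Pz_i$. Put $p_i=z_i(r)$. Then $v_{p_j}^*y_Pv_{p_i}=v_r^*z_j^*y_Pz_iv_r$ equals $1$ if $\lambda_\omega(y_P)\delta_{\gamma_i}=\delta_{\gamma_j}$, and it has no fixed point otherwise.

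Now consider $y_{ij}=v_{(1,p_j)}^*\,y\,v_{(1,p_i)}$. In the second case above, $y_{ij}$ has no fixed point. In the first case, $y_{ij}$ is zero or of the form $u_g$, and it equals $1$ exactly if $1\in\Fix(y_G)$. Altogether, $y_{ij}=1$ if $\langle\lambda_\omega(\Phi(y))\delta_{\gamma_i},\delta_{\gamma_j}\rangle=1$. Otherwise this coefficient is $0$ and $y_{ij}$ has no fixed point. By the first paragraph there is $t\in S$ with
\[v_t^*y_{ij}v_t=\langle\lambda_\omega(\Phi(y))\delta_{\gamma_i},\delta_{\gamma_j}\rangle\,1\quad\text{for all }y,i,j.\]
For $y=1$, this says that the isometries $v_{(1,p_i)t}$ have orthogonal ranges. So $w=\sum_i\eta(\gamma_i)v_{(1,p_i)t}$ and $w'=\sum_i\eta'(\gamma_i)v_{(1,p_i)t}$ are isometries with the desired property.
\end{proof}

\begin{proposition}\label{prop:sufficient}
If \eqref{TF} and \eqref{V} hold, then $\CQ_r(S)$ is simple. It is purely infinite unless $S$ is directed.
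\end{proposition}
\begin{proof}
Let $a\in\CQ_r(S)$ be positive and nonzero. After scaling, $\tau_\xi(a)=1$ for some $\xi\in X$. Choose a finite linear combination $x$ of monomials with $\|a-x\|<1/3$ in $\CQ_r(S)$. Lemma~\ref{lem:reduction} gives $s$ and $\omega$ such that $b=\Phi(v_s^*xv_s)\in B_0$ and $|\tau_\omega(b)|>2/3$. By \eqref{V}, we have $\|\lambda_{\omega'}(b)\|>2/3$ for some generic $\omega'$. Lemma~\ref{lem:compression} then yields isometries $w,w'$ such that $w'^*v_s^*xv_sw$ is a scalar of modulus greater than $2/3$. Hence $w'^*v_s^*av_sw$ is invertible.

So for each such $a$ there are $c,d$ with $cad=1$. This means that $\CQ_r(S)$ is either $\mathbb{C}$ or purely infinite and simple. If $S$ is not directed, then $\CQ_r(S)$ contains two isometries with orthogonal ranges, which excludes $\mathbb{C}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Simplicity of $\CQ(S)$ forces $\CQ(S)=\CQ_r(S)$. So (1) follows from Proposition~\ref{prop:necessary}, Lemma~\ref{lem:EI} and Proposition~\ref{prop:sufficient}. If $S$ is directed, then $\CQ(S)$ has a character and is not a Kirchberg algebra. Since $\CQ(S)$ is separable, (2) follows from (1) together with Theorems~\ref{thm:amenable} and~\ref{thm:nuclear}.
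\end{proof}

\subsection{Special cases}\label{subsec:special}~\\
\noindent For $p,q\in P$ let $\Eq(p,q)=\{r\in P\mid pr=qr\}$, so that $\Fix(v_pv_q^*)=q\Eq(p,q)$. The following condition is modelled on Starling's condition (H) from \cite{Star}, which characterises when $\CG$ is Hausdorff. In contrast to (H), it concerns only virtually trivial monomials of $P$.
\begin{equation}\label{H}
\begin{array}{l}
\text{For all }p\sim q\text{ there is a finite set }F\subset\Eq(p,q)\cap\pfin\\
\text{such that no element of }\Eq(p,q)\text{ is orthogonal to all of }F.
\end{array}\tag{H$_\theta$}
\end{equation}
It holds whenever $P$ is right cancellative, since $\Eq(p,q)$ is then $\emptyset$ or $P$. For directed $P$, it says that $\Eq(p,q)$ meets $\pfin$ whenever $p\sim q$ and $\Eq(p,q)\neq\emptyset$.

\begin{corollary}\label{cor:H}
If \eqref{H} holds, then the pair \eqref{E}, \eqref{I} can be replaced by \eqref{TF} in both parts of Theorem~\ref{thm:main}. If $P$ is directed, then it can be replaced by the pair \eqref{TF}, \eqref{H}.
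\end{corollary}
\begin{proof}
We know that simplicity of $\CQ(S)$ implies \eqref{TF} and \eqref{I}. By Proposition~\ref{prop:sufficient}, it suffices to prove that \eqref{H} implies \eqref{V}, and that \eqref{I} implies \eqref{H} for directed $P$.

Assume \eqref{H}. Let $\omega\in\Omega$, and let $b$ be a linear combination of virtually trivial monomials $z_i$. Choose finite sets $F_i\subset\Fix(z_i)\cap\pfin$ such that no element of $\Fix(z_i)$ is orthogonal to all of $F_i$. Let $q\in\omega$ be fixed by all $z_i$ with $\tau_\omega(z_i)=1$, and let $F$ be the union of the $F_i$ with $\tau_\omega(z_i)=0$. Then $F\cap\omega=\emptyset$, so by Lemma~\ref{lem:Omega}~(i) some $r\in qP$ is orthogonal to all of $F$. Any generic $\omega'$ containing $r$ satisfies $\tau_{\omega'}(z_i)=\tau_\omega(z_i)$ for all $i$. Hence $|\tau_\omega(b)|\leq\|\lambda_{\omega'}(b)\|$.

Now let $P$ be directed, and assume \eqref{I}. Let $p\sim q$ with $\Eq(p,q)\neq\emptyset$. The regular representation of the universal group of $P$ defines a representation of $\QP$ that maps $v_pv_q^*$ to $1$. So $v_pv_q^*=1$ in $\QP$ by \eqref{I}. As $P$ itself is an ultrafilter, Lemma~\ref{lem:Omega}~(ii) gives $\pfin\in\Omega$. Evaluating the state $\tau_{\pfin}$ shows that $q\Eq(p,q)$ meets $\pfin$. Hence so does $\Eq(p,q)$.
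\end{proof}

\noindent We now turn to the setting of \cite{BS}. Let $\CJ(S)$ consist of $\emptyset$ and the principal right ideals of $S$, and consider the group
\[\Delta=\{p\in P^*\mid\theta_p\text{ fixes a subgroup of finite index in $G$ pointwise}\}.\]
Left multiplication $\Delta\curvearrowright P$ is free if $P$ is right cancellative. It is also free if $\Delta$ is trivial. The latter happens if $P^*=\{1\}$, and also if $G$ is torsion-free abelian and $\theta$ is faithful on $P^*$.

\begin{lemma}\label{lem:Delta}
If \eqref{SA} holds and $\Delta$ acts freely on $P$, then \eqref{H} holds.
\end{lemma}
\begin{proof}
Let $p\sim q$ with $\Eq(p,q)\neq\emptyset$. We show by induction on $[G:L(p,q)]$ that $\Eq(p,q)=cP$ for some $c\in\pfin$. Let $pa=qb$ be a right LCM of $p$ and $q$. If $pr=qr$, then $pr=par'=qbr'$ for some $r'$, so $r=ar'=br'$. Conversely, $ar'=br'$ implies $par'=qar'$. Thus
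\[\Eq(p,q)=a\Eq(a,b).\]
Similarly, for $k\in L(p,q)$ the element $\theta_p(k)=\theta_q(k)$ lies in $\theta_{pa}(G)$, so $k=\theta_a(k')=\theta_b(k')$ for some $k'\in G$. This shows
\[L(p,q)\subset\theta_a(L(a,b))=\theta_b(L(a,b)).\]
Hence $a\sim b$. If $a$ or $b$ is not a unit, then \eqref{SA} gives $[G:L(a,b)]<[G:L(p,q)]$, and the induction hypothesis applies. Otherwise $b^{-1}a\in\Delta$ has a fixed point in $P$. Then $a=b$ and $\Eq(a,b)=P$.
\end{proof}

\begin{corollary}\label{cor:explicit}
Suppose that \eqref{SA} holds, $P$ is not a group, and $\Delta$ acts freely on $P$.
\begin{enumerate}[\upshape(1)]
\item $\CQ(S)$ is simple if and only if $\CQ(S)=\CQ_r(S)$ and $S^*\curvearrowright\CJ(S)$ is effective. It is then purely infinite.
\item $\CQ(S)$ is a Kirchberg algebra if and only if $G$ is amenable, $\QP$ is nuclear, and $S^*\curvearrowright\CJ(S)$ is effective.
\item In each of the cases \textup{(a)--(c)} of Theorem~\ref{thm:weak containment}, the conditions in \textup{(2)} are also equivalent to simplicity of $\CQ(S)$.
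\end{enumerate}
\end{corollary}
\begin{proof}
Some $\theta_p$ is not surjective, so $S$ is not directed. Let $N$ be the kernel of $S^*\curvearrowright\CJ(S)$. By Lemma~\ref{lem:Delta}, Corollary~\ref{cor:H} and Theorem~\ref{thm:weak containment}, it suffices to show that simplicity implies $N=\{1\}$, and that $N=\{1\}$ implies \eqref{TF}.

Let $\CQ(S)$ be simple and $(g,p)\in N$. Then $(g,p)\approx(1,1)$. Condition \eqref{E} gives $g=1$ and $p\in\Delta$, while \eqref{TF} shows that $p$ fixes an element of $P$. So $p=1$.

Now let $N=\{1\}$ and $s\approx t$, with right LCM $sa=tb$. For all $r\in S$ we have $sr\not\perp t$, so $r\not\perp a$. Writing $a=(g,p)$ and taking $r=(h,p)$ for arbitrary $h\in G$, we see that $\theta_p$ is surjective. By \eqref{SA}, $a$ is a unit. So is $b$, by symmetry, and thus $sS=tS$. Applying this to $sr\approx tr$ gives $srS=trS$ for all $r\in S$. Hence $s\in tN$, that is, $s=t$.
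\end{proof}

\noindent If $\CG$ is Hausdorff, in particular if $P$ is right cancellative, then the Kirchberg algebras above satisfy the UCT by Theorem~\ref{thm:amenable} and \cite{Tu}. If $P$ embeds into an amenable group, then $\QP$ is nuclear, being a partial crossed product by that group. If $P^*=\{1\}$, then $N=\bigcap_{(g,p)\in S}g\theta_p(G)g^{-1}$. This yields the following statement. By \cite[Corollary 4.2]{BS}, it includes the algebras $\CO[\gpt]$ of irreversible algebraic dynamical systems from \cite{Sta}.

\begin{corollary}
Suppose that \eqref{SA} holds and that $P\neq\{1\}$ is a submonoid of an amenable group with $P^*=\{1\}$. The following are equivalent:
\begin{enumerate}[\upshape(1)]
\item $\CQ(S)$ is simple.
\item $\CQ(S)$ is a unital UCT Kirchberg algebra.
\item $G$ is amenable and $\bigcap_{(g,p)\in S}g\theta_p(G)g^{-1}=\{1\}$.
\end{enumerate}
\end{corollary}

\subsection{Examples without right cancellation}~\\
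\noindent Let $V\neq0$ be an abelian group. Let $R$ be a group of automorphisms of $V$, or the monoid generated by one injective, non-surjective endomorphism. Put $G=\bigoplus_{n\geq0}V$. Let $R$ act on the summand $n=0$, which we identify with $V$, and trivially on the other summands. Let $t$ be the unilateral shift on $G$, and let $P$ be the monoid of endomorphisms generated by $R$ and $t$.

Since $at=t$ for $a\in R$, every element of $P$ has a unique form $t^na$. The principal right ideals of $P$ form a chain. So $P$ is directed and right LCM, and its tautological action $\theta$ gives an algebraic dynamical system satisfying \eqref{SA}. If $(g,a)\in S^*$ fixes all ideals $(k,t^n)S$, then $g+a(k)-k\in\bigcap_nt^n(G)=0$ for all $k\in G$. Thus $S^*\curvearrowright\CJ(S)$ is effective.

\begin{examples}
In both cases below, $\QP$ is generated by a unitary $v_a$ and an isometry $v_t$ with $v_av_t=v_t$. It is therefore a quotient of the Toeplitz algebra of a correspondence over $C(\mathbb{T})$, and is nuclear by \cite[Theorem 7.2]{Kat}. So $\CQ(S)$ is nuclear.
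\begin{enumerate}[(a)]
\item Let $V=\Z^2$, and let $R$ be generated by $a=\operatorname{diag}(2,1)$. Then $P^*=\{1\}$, so $\CQ(S)$ is a Kirchberg algebra by Corollary~\ref{cor:explicit}. The fixed point set of $v_{(0,a)}$ is the disjoint union of the infinitely many ideals $(k,t)S$ with $k\in0\oplus\Z$. Hence Starling's condition (H) fails, and $\CG$ is not Hausdorff.
\item Let $V=\Z/3\Z\oplus\Z$, and let $R$ be generated by $a=(-\id)\oplus\id$. Then $a\sim1$, and $\Eq(a,1)=tP$ does not meet $\pfin=R$. By Corollary~\ref{cor:H}, $\CQ(S)$ is not simple. So the freeness assumption in Corollary~\ref{cor:explicit} cannot be dropped.
\end{enumerate}
\end{examples}

\noindent Our last result shows that directedness alone does not suffice in Theorem~\ref{thm:weak containment}. It combines two known ideas: Willett's use of the finite quotients of a free group \cite{Wil}, and Kumjian's construction of simple Toeplitz algebras from representations without compact operators \cite{Kum}.

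\begin{theorem}\label{thm:nonexact}
There is an algebraic dynamical system satisfying \eqref{SA}, with $G$ abelian, $P$ directed and $\theta$ faithful, for which $\CQ(S)$ is purely infinite and simple, but not exact.
\end{theorem}
\begin{proof}
Let $R$ be the free group on two generators. Choose a decreasing sequence $(N_k)$ of normal subgroups of finite index such that every subgroup of finite index contains some $N_k$. By a theorem of Lubotzky and Shalom \cite{LS}, the representations of $R$ with finite image separate the points of $C^*(R)$. Hence $\bigoplus_{k\geq m}\ell^2(R/N_k)$ is a faithful representation of $C^*(R)$ for every $m$.

We apply the construction above to $V=\bigoplus_k(\Z/2\Z)[R/N_k]$. Each $a\in R\setminus\{1\}$ acts nontrivially on infinitely many summands, so $\Delta=\{1\}$. By Corollary~\ref{cor:explicit}~(1), it suffices to show that $\CQ(S)=\CQ_r(S)$ and that this algebra contains $C^*(R)$, which is not exact by \cite{Was}.

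Let $\sigma$ be the representation of $\Gamma=V\rtimes R$ on $\ell^2(V)$ given by the affine action. We claim that $\sigma$ is faithful on $C^*(\Gamma)$ modulo the compact operators. Let $V_n$ be the sum of the first $n$ summands of $V$, and let $\Gamma_n=V_n\rtimes R$. For $k>n$, the basis element $N_k$ of the $k$-th summand has stabiliser $N_k$ in $\Gamma_n$. The $\Gamma_n$-orbits of these elements are pairwise disjoint. So for $m>n$, the restriction of $\sigma$ to $\Gamma_n$ contains
\[\operatorname{Ind}_R^{\Gamma_n}\bigoplus_{k\geq m}\ell^2(R/N_k),\]
on a subspace that decreases to $0$ as $m\to\infty$. This representation is faithful on $C^*(\Gamma_n)$. Indeed, induction preserves weak containment, and as $[\Gamma_n:R]<\infty$, every representation of $\Gamma_n$ is contained in the one induced from its restriction to $R$. Hence the essential norm of $\sigma(x)$ equals $\|x\|$ for $x\in C^*(\Gamma_n)$. The union of these subalgebras is dense in $C^*(\Gamma)$, and the claim follows.

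With $G'=t(G)$ we have $S^*=\Gamma\times G'$. Put $A=C^*(S^*)=C^*(\Gamma)\otimes C^*(G')$, and let $j\colon C^*(G')\to A$ be the embedding induced by $t^{-1}\colon G'\to G$. Let $E$ be the Hilbert $A$-module $\ell^2(V)\otimes A$ with left action $\sigma\otimes j$. By the claim, the left action is injective and its image meets $\CK(E)=\CK(\ell^2(V))\otimes A$ trivially. So the Toeplitz algebra $\CT_E$ is the Cuntz--Pimsner algebra of $E$. By the gauge-invariant uniqueness theorem \cite[Theorem 6.4]{Kat}, a gauge-equivariant $*$-homomorphism on $\CT_E$ is therefore injective once it is injective on $A$.

The isometries $v_{(k,t)}$, $k\in V$, have orthogonal ranges, and in $S$ we have
\[\gamma g'\,(k,t)=(\gamma\cdot k,t)\,(t^{-1}(g'),1)\quad\text{for }\gamma\in\Gamma,\ g'\in G'.\]
We thus obtain surjections $\CT_E\to\CQ(S)\to\CQ_r(S)$. Their composition is equivariant for the circle action on $\CQ_r(S)$ coming from the homomorphism $(g,t^na)\mapsto n$.

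It remains to check injectivity on $A$. The filter $\xi=\{(g,p)\mid g\in\theta_p(G)\}$ projects onto the ultrafilter $P$, so $\xi\in X$ by Lemma~\ref{lem:Omega}~(iii). A unit $(g,a)$ fixes an element of $\xi$ if and only if $g=0$. Therefore $\lambda_\xi|_A$ contains the representation on $\ell^2(S^*/R)=\ell^2(V)\otimes\ell^2(G')$. This is the tensor product of $\sigma$ with the regular representation of the abelian group $G'$, so it is faithful. We conclude that $\CT_E=\CQ(S)=\CQ_r(S)$, and this algebra contains $A\supset C^*(R)$.
\end{proof}

\begin{thebibliography}{BRRW}
\bibitem[ADR]{ADR} C.~Anantharaman-Delaroche and J.~Renault, \emph{Amenable groupoids}, Monogr. Enseign. Math. 36, Geneva, 2000.
\bibitem[BGHL]{BGHL} K.~A.~Brix, J.~Gonzales, J.~B.~Hume and X.~Li, \emph{On Hausdorff covers for non-Hausdorff groupoids}, arXiv:2503.23203.
\bibitem[BO]{BO} N.~P.~Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.
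\bibitem[BLS]{BLS} N.~Brownlowe, N.~S.~Larsen and N.~Stammeier, \emph{$C^*$-algebras of algebraic dynamical systems and right LCM semigroups}, arXiv:1503.01599.
\bibitem[BRRW]{BRRW} N.~Brownlowe, J.~Ramagge, D.~Robertson and M.~F.~Whittaker, \emph{Zappa--Sz\'ep products of semigroups and their $C^*$-algebras}, J. Funct. Anal. 266 (2014).
\bibitem[BS]{BS} N.~Brownlowe and N.~Stammeier, \emph{The boundary quotient for algebraic dynamical systems}, arXiv:1504.05734.
\bibitem[BL]{BL} C.~Bruce and X.~Li, \emph{Algebraic actions I. $C^*$-algebras and groupoids}, arXiv:2209.05823.
\bibitem[BFS]{BFS} A.~Buss, D.~Ferraro and C.~F.~Sehnem, \emph{Nuclearity for partial crossed products by exact discrete groups}, J. Operator Theory 88 (2022).
\bibitem[BM]{BM} A.~Buss and D.~Mart\'inez, \emph{Essential groupoid amenability and nuclearity of groupoid $C^*$-algebras}, arXiv:2501.01775.
\bibitem[Exe1]{Exe1} R.~Exel, \emph{Inverse semigroups and combinatorial $C^*$-algebras}, Bull. Braz. Math. Soc. 39 (2008).
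\bibitem[Exe2]{Exe2} R.~Exel, \emph{Partial dynamical systems, Fell bundles and applications}, Math. Surveys Monogr. 224, Amer. Math. Soc., 2017.
\bibitem[Hum]{Hum} J.~B.~Hume, \emph{Quasi-regular representations, algebraic covers, and singular ideals}, arXiv:2612.01690.
\bibitem[Kat]{Kat} T.~Katsura, \emph{On $C^*$-algebras associated with $C^*$-correspondences}, J. Funct. Anal. 217 (2004).
\bibitem[Kum]{Kum} A.~Kumjian, \emph{On certain Cuntz--Pimsner algebras}, Pacific J. Math. 217 (2004).
\bibitem[Li]{Li} X.~Li, \emph{Partial transformation groupoids attached to graphs and semigroups}, Int. Math. Res. Not. (2017).
\bibitem[LS]{LS} A.~Lubotzky and Y.~Shalom, \emph{Finite representations in the unitary dual and Ramanujan groups}, in: Discrete geometric analysis, Contemp. Math. 347, Amer. Math. Soc., 2004.
\bibitem[Neu]{Neu} B.~H.~Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954).
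\bibitem[Pat]{Pat} A.~L.~T.~Paterson, \emph{Groupoids, inverse semigroups, and their operator algebras}, Progr. Math. 170, Birkh\"auser, 1999.
\bibitem[Ren]{Ren} J.~Renault, \emph{Topological amenability is a Borel property}, arXiv:1302.0636.
\bibitem[Sta]{Sta} N.~Stammeier, \emph{On $C^*$-algebras of irreversible algebraic dynamical systems}, arXiv:1411.2776.
\bibitem[Star]{Star} C.~Starling, \emph{Boundary quotients of $C^*$-algebras of right LCM semigroups}, arXiv:1409.1549.
\bibitem[Tak]{Tak} T.~Takeishi, \emph{On nuclearity of $C^*$-algebras of Fell bundles over \'etale groupoids}, arXiv:1301.6883.
\bibitem[Tu]{Tu} J.-L.~Tu, \emph{La conjecture de Baum--Connes pour les feuilletages moyennables}, $K$-Theory 17 (1999).
\bibitem[Was]{Was} S.~Wassermann, \emph{On tensor products of certain group $C^*$-algebras}, J. Funct. Anal. 23 (1976).
\bibitem[Wil]{Wil} R.~Willett, \emph{A non-amenable groupoid whose maximal and reduced $C^*$-algebras are the same}, M\"unster J. Math. 8 (2015).
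\end{thebibliography}

\end{document}
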